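\documentclass[12pt, reqno]{amsart}

\usepackage{enumerate}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[margin=30truemm]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MC}[1]{\mathcal{#1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\image}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\id}{id}

\title[A spectral mapping theorem and its converse]{A spectral mapping theorem for quantum walks with a moving shift of arbitrary order, and its converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Spectral mapping theorems for the Grover walk on a finite graph are known for shift operators of order $2$ and, by work of Kubota, Saito and Yoshie, of order $3$.
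We treat shifts of every order.
For an arbitrary shift, we reduce the eigenvalue problem of the time evolution $U$ to matrices indexed by the vertices.
We then introduce perfect shifts, which exist in every order $k \ge 2$ and include all shifts of orders $2$ and $3$.
For these, each eigenvalue of the discriminant operator $T$, apart from two extreme values, lifts to $k$ points of the unit circle by an explicit rule, and we determine all multiplicities.
We also prove a converse: if the characteristic polynomial of $U$ factors over the eigenvalues of $T$ by any rational rule of the same normalized form, then the shift is perfect and the rule is the one above.
Finally, for triangulations of orientable surfaces, we construct bases of the birth eigenspaces and describe the multiplicity of the eigenvalue $-1/2$ of $T$ in terms of the graph.
\end{abstract}

\maketitle

\section{Introduction}

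Quantum walks are unitary counterparts of random walks, and they underlie a number of quantum search algorithms \cite{Portugal, Sze}.
Their long-time behavior is governed by the eigenvalues and eigenvectors of the time evolution $U$.
For the Grover walk on a graph, $U$ is indexed by the arcs.
A spectral mapping theorem computes its spectrum from that of a smaller self-adjoint matrix $T$ indexed by the vertices.
This matrix, the {\it discriminant operator}, is similar to the transition matrix of the simple random walk.

The first theorem of this kind was given by Szegedy \cite{Sze} in 2004.
In 2012, Konno and Sato \cite{KS} expressed the characteristic polynomial of the Grover walk through that of $T$.
In 2014, Higuchi, Konno, Sato and Segawa \cite{HKSS} described the eigenspaces for twisted Szegedy walks.
In 2017, Matsue, Ogurisu and Segawa \cite{MOS} refined the description of the two parts of the state space now called the {\it inherited eigenspace} and the {\it birth eigenspace}.
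In 2019, Segawa and Suzuki \cite{SS} proved the theorem in abstract Hilbert spaces.
More recently, Joye \cite{Joye} treated a one-parameter deformation of the Grover coin, and Tanaka \cite{Tanaka} gave a block-matrix proof of the abstract theorem that also covers the essential spectrum.
In all of these theorems the shift operator $S$ satisfies $S^2 = I$.

Two papers from 2021 go beyond this assumption.
Konno, Sato, Segawa and Shikano \cite{KSSS} absorb a general shift into the coin, and obtain a mapping theorem when the resulting coins have only two eigenvalues.
This covers the moving shift on $\mathbb{Z}^d$.
The work closest to ours is that of Kubota, Saito and Yoshie \cite{KSY}, who settled the case $S^3 = I$.
There the rule is to lift the eigenvalues of $T - 1/2$ to the unit circle.
They left two questions open: how to construct the birth eigenvectors, and which property of the graph determines the multiplicity of the eigenvalue $-1/2$ of $T$.

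In this paper, $S$ has an arbitrary order $k$.
We first describe the eigenspaces of $U$ for every shift on every graph (Theorem~\ref{thm:general} and Lemma~\ref{lem:birth}).
In general, the description involves other matrices besides $T$.
We show that $T$ alone suffices when the shift is {\it perfect}, a combinatorial condition that we take from Mendelsohn's theory of cyclic designs \cite{Men} (Theorem~\ref{thm:main}).
The condition holds automatically for $k \le 3$, so the conventional theorem and the theorem of \cite{KSY} are the first two members of one family.
Our second main result says that this family is complete: a mapping theorem of the same normalized form forces the shift to be perfect (Theorem~\ref{thm:converse}).
We do not know of an earlier converse of this type.
We also answer both questions of \cite{KSY} when the dual graph of the triangles is connected, as it is for every triangulated closed orientable surface.

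The sections are arranged as follows.
Section~2 fixes notation and states the known and the new theorems.
Section~3 gives the basic identities for a general shift and for a perfect shift.
Section~4 splits the state space into two invariant subspaces.
Sections~5 and~6 treat the inherited and the birth eigenspace, respectively, and complete the proof of the mapping theorem.
Section~7 proves the converse.
Section~8 constructs perfect shifts of every order and works out the Hamming graphs.
Section~9 contains a summary and open problems.

\section{Preliminaries}

Let $G = (V,E)$ be a finite simple connected graph with $n = |V| \ge 2$.
Each edge $xy$ gives two arcs $(x,y)$ and $(y,x)$, and $\MC{A}$ is the set of all arcs.
For $a = (x,y)$ we write $o(a) = x$, $t(a) = y$ and $\bar{a} = (y,x)$.
The standard basis vectors of $\C^{\MC{A}}$ and $\C^V$ are denoted by $e_a$ and $e_x$.
Let $A$ be the adjacency matrix and $D$ the degree matrix.
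The {\it boundary operator} $d \in \C^{V \times \MC{A}}$ and the {\it discriminant operator} $T$ are
\[ d_{x,a} = \frac{\delta_{x,t(a)}}{\sqrt{\deg x}}, \qquad T = D^{-\frac12} A D^{-\frac12}. \]
We have $dd^* = I$.
By the Perron--Frobenius theorem, the largest eigenvalue of $T$ is $1$.
It is simple, with eigenvector $f_0 = (\sqrt{\deg x})_{x \in V}$.
Spectra are multisets, and unions and products over $\sigma(T)$ are taken with multiplicity.
We write $\mu_k$ for the set of $k$-th roots of unity.

A {\it shift} on $G$ is a permutation $\tau$ of $\MC{A}$ such that $o(\tau(a)) = t(a)$ for all $a$.
It defines the shift operator $S$ and the time evolution $U$ by
\[ S e_a = e_{\tau(a)}, \qquad U = S(2d^*d - I). \]
Throughout, $k$ is the order of $\tau$ and $\pi$ is the set of its orbits.
Since $G$ has no loops, $k \ge 2$.
The only shift of order $2$ is the flip-flop shift $a \mapsto \bar{a}$.
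The shifts of order $3$ are the partitions of $\MC{A}$ into directed triangles.

We recall what is known in these two cases.
Here $e^{\pm i\theta}$ is counted once if $\theta \in \{0, \pi\}$.

\begin{thm}[\cite{HKSS} for $k=2$, \cite{KSY} for $k=3$] \label{thm:known}
If $k = 2$, then
\[ \sigma(U) = \{ e^{\pm i \cos^{-1} \lambda} \mid \lambda \in \sigma(T) \} \cup \{1\}^{|E|-|V|+1} \cup \{-1\}^{|E|-|V|+\dim\ker(T+1)}. \]
If $k = 3$, then, with $\omega = e^{2\pi i/3}$ and $M = \frac23|E| - |V|$,
\begin{align*}
\sigma(U) = {} & \{ e^{\pm i \cos^{-1}(\lambda - \frac12)} \mid \lambda \in \sigma(T) \setminus \{1\} \} \cup \{1\}^{|V|} \\
& \cup \{-1\}^{M + \dim\ker(T+\frac12)} \cup \{-\omega\}^{M+1} \cup \{-\omega^2\}^{M+1}.
\end{align*}
\end{thm}

For an integer $j$, define $N_j \in \C^{V \times V}$ by
\[ (N_j)_{x,y} = |\{ a \in \MC{A} \mid t(a) = y, \ t(\tau^j(a)) = x \}|. \]
We call $\tau$ {\it perfect} if $N_j = A$ for $j = 1, \dots, k-1$.
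In words, for each such $j$, the ordered pairs of vertices that are $j$ steps apart along the orbits run through the arcs exactly once.
On complete graphs, perfect shifts are the perfect Mendelsohn designs of index one \cite{Men}.

For $\lambda \in \mathbb{R}$, put
\[ p_\lambda(\Lambda) = \Lambda^k + (-1)^k + 2\lambda \sum_{j=1}^{k-1} (-1)^j \Lambda^{k-j}, \qquad m_\lambda(\Lambda) = \frac{p_\lambda(\Lambda)}{\Lambda^k - (-1)^k}, \]
and let $Z(\lambda)$ be the set of zeros of the rational function $m_\lambda$, taken in lowest terms.

\begin{thm} \label{thm:main}
Let $\tau$ be a perfect shift of order $k$.
Then $\sigma(T) \subset [-\frac{1}{k-1}, 1]$ and
\begin{equation} \label{eq:charpoly}
\det(\Lambda - U) = \left(\Lambda^k - (-1)^k\right)^{\frac{2}{k}|E| - |V|} \prod_{\lambda \in \sigma(T)} p_\lambda(\Lambda).
\end{equation}
The set $Z(\lambda)$ lies on the unit circle.
It has $k$ elements if $-\frac{1}{k-1} < \lambda < 1$, it has $k-1$ elements if $\lambda = -\frac{1}{k-1}$, and $Z(1) = \{1\}$.
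We have
\[ \sigma(U) = \bigcup_{\lambda \in \sigma(T)} Z(\lambda) \ \cup \bigcup_{\zeta \in \mu_k} \{-\zeta\}^{M_{-\zeta}}, \]
where
\begin{align*}
M_{-1} &= \frac{2}{k}|E| - |V| + \dim\ker\left(T + \frac{1}{k-1}\right), \\
M_{-\zeta} &= \frac{2}{k}|E| - |V| + 1 \qquad (\zeta \ne 1).
\end{align*}
The first union is the spectrum on the inherited eigenspace, and the second is the spectrum on the birth eigenspace.
\end{thm}

Table~\ref{tab} shows the first three rules.
Its first two rows give Theorem~\ref{thm:known}.
For odd $k$ we have $1 \in Z(\lambda)$ for every $\lambda$, which accounts for the term $\{1\}^{|V|}$ in the case $k = 3$.

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c} \hline
$k$ & $p_\lambda(\Lambda)$ & $Z(\lambda)$ for $-\frac{1}{k-1} < \lambda < 1$ \\ \hline
$2$ & $\Lambda^2 - 2\lambda\Lambda + 1$ & $e^{\pm i\theta}$, \ $\cos\theta = \lambda$ \\
$3$ & $(\Lambda - 1)(\Lambda^2 - (2\lambda-1)\Lambda + 1)$ & $1$ and $e^{\pm i\theta}$, \ $\cos\theta = \lambda - \frac12$ \\
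$4$ & $\Lambda^4 - 2\lambda(\Lambda^3 - \Lambda^2 + \Lambda) + 1$ & $e^{\pm i\theta}$, \ $2\cos\theta = \lambda \pm \sqrt{\lambda^2 - 2\lambda + 2}$ \\ \hline
\end{tabular}
\smallskip
\caption{The mapping rules for $k = 2, 3, 4$}
\label{tab}
\end{table}

To state the converse, we have to say what a mapping rule is.
A {\it mapping function} is a rational function $\varphi$ that has a pole at $\infty$ and is real on the unit circle away from its poles.
It lifts $\lambda$ to the solutions of $\varphi(\Lambda) = \lambda$.
The rule of Theorem~\ref{thm:main} corresponds to
\[ \varphi_k(\Lambda) = \frac{\Lambda^k + (-1)^k}{2\sum_{j=1}^{k-1} (-1)^{j-1} \Lambda^{k-j}}. \]
For example, $\varphi_2 = \frac12(\Lambda + \Lambda^{-1})$ and $\varphi_3 = \varphi_2 + \frac12$.

\begin{thm} \label{thm:converse}
Let $\tau$ be any shift, of order $k$.
The following are equivalent.
\begin{enumerate}[\rm (i)]
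\item The shift $\tau$ is perfect.
\item There are a mapping function $\varphi$ and a rational function $g$ such that
\begin{gather}
\det(\Lambda - U) = \det(\Lambda + S) \prod_{\lambda \in \sigma(T)} g(\Lambda)\left(\varphi(\Lambda) - \lambda\right), \label{eq:rule} \\
g(\Lambda)\left(\varphi(\Lambda) - 1\right) = \frac{\Lambda - 1}{\Lambda + 1}. \label{eq:norm}
\end{gather}
\end{enumerate}
If these hold, then $\varphi = \varphi_k$.
\end{thm}

Condition (\ref{eq:norm}) says that the rule treats $\lambda = 1$ correctly.
Indeed, $d^*f_0$ is the all-ones vector, which is fixed by $U$ and by $S$, and so it contributes the factor $(\Lambda-1)/(\Lambda+1)$ to $\det(\Lambda - U)/\det(\Lambda + S)$.
No assumption is made on the degree of $\varphi$ or on the orbits of $\tau$, which may have different lengths and may repeat vertices.

\section{Quantum walks with a moving shift}

Let $\tau$ be any shift, and put $T_j = dS^jd^*$.

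\begin{lem} \label{lem:Tj}
We have $T_j = D^{-\frac12} N_j D^{-\frac12}$, $T_0 = I$ and $T_1 = T_{k-1} = T$.
Hence $\tau$ is perfect if and only if $T_1 = \dots = T_{k-1} = T$, and every shift of order $2$ or $3$ is perfect.
\end{lem}

\begin{proof}
The first formula follows from $(T_j)_{x,y} = \sum_a d_{x,\tau^j(a)} d_{y,a}$.
The permutation $\tau$ maps the arcs with terminus $y$ bijectively onto the arcs with origin $y$, so $N_1 = A$.
Finally, $S^{k-1} = S^*$ gives $T_{k-1} = T_1^* = T$.
\end{proof}

If $\tau$ is perfect, then $N_1, \dots, N_{k-1}$ have zero diagonal.
Thus every orbit is a directed cycle through $k$ distinct vertices, and $|\pi| = \frac{2}{k}|E|$.

For $\zeta \in \mu_k$, let $P_\zeta = \frac1k \sum_{j=0}^{k-1} \zeta^{-j} S^j$ be the orthogonal projection onto $\ker(S - \zeta)$, and put
\[ F_\zeta = d P_\zeta d^* = \frac1k \sum_{j=0}^{k-1} \zeta^{-j} T_j. \]

\begin{lem} \label{lem:F}
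Each $F_\zeta$ is positive semidefinite, and $\ker F_\zeta = \ker P_\zeta d^*$.
Moreover:
\begin{enumerate}[\rm (i)]
\item $T_j = \sum_\zeta \zeta^j F_\zeta$. In particular, $\sum_\zeta F_\zeta = I$ and $\sum_{\zeta \ne 1} (1 - \re\zeta) F_\zeta = I - T$.
\item $F_1 f_0 = f_0$, and $F_\zeta f_0 = 0$ for $\zeta \ne 1$.
\item If $\tau$ is perfect, then $F_1 = \frac1k(I + (k-1)T)$, and $F_\zeta = \frac1k(I - T)$ for $\zeta \ne 1$. In particular, $\sigma(T) \subset [-\frac{1}{k-1}, 1]$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence follows from $F_\zeta = (P_\zeta d^*)^*(P_\zeta d^*)$.
Part (i) follows from $S^j = \sum_\zeta \zeta^j P_\zeta$ and $T = \frac12(T_1 + T_1^*)$.
Part (ii) holds because $S$ fixes $d^*f_0$.
For (iii), insert $T_1 = \dots = T_{k-1} = T$ into the definition of $F_\zeta$, and use that $F_1$ is positive semidefinite.
\end{proof}

We shall use the rational functions
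\[ h_\zeta(\Lambda) = \frac{\Lambda - \zeta}{\Lambda + \zeta} = 1 - \frac{2\zeta}{\Lambda + \zeta} \qquad (\zeta \in \mu_k). \]
They are purely imaginary on the unit circle, since $h_\zeta(e^{i\theta}) = i\tan\frac{\theta - \arg\zeta}{2}$.
From $(\Lambda + \zeta)\sum_{j=0}^{k-1} (-\zeta)^j \Lambda^{k-1-j} = \Lambda^k - (-1)^k$ we get
\begin{equation} \label{eq:h}
\left(\Lambda^k - (-1)^k\right) h_\zeta(\Lambda) = \Lambda^k + (-1)^k + 2\sum_{j=1}^{k-1} (-1)^j \zeta^j \Lambda^{k-j}.
\end{equation}
Taking a linear combination of these identities, we obtain
\begin{equation} \label{eq:m}
m_\lambda = \frac{1 + (k-1)\lambda}{k}\, h_1 + \frac{1 - \lambda}{k} \sum_{\zeta \ne 1} h_\zeta.
\end{equation}

The next formula comes from the identity $\det(I - XY) = \det(I - YX)$, the standard tool for determinant formulas of Konno--Sato type.

\begin{prop} \label{prop:det}
For every shift, we have $\det(\Lambda + S) = \prod_{C \in \pi} (\Lambda^{|C|} - (-1)^{|C|})$ and
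\[ \frac{\det(\Lambda - U)}{\det(\Lambda + S)} = \det \sum_{\zeta \in \mu_k} h_\zeta(\Lambda) F_\zeta
= \frac{\det\left( (\Lambda^k + (-1)^k) I + 2\sum_{j=1}^{k-1} (-1)^j \Lambda^{k-j} T_j \right)}{(\Lambda^k - (-1)^k)^{n}}. \]
\end{prop}

\begin{proof}
On each orbit, $S$ is a cyclic permutation matrix, which gives the first formula.
Since $\Lambda - U = (\Lambda + S) - 2Sd^*d$,
\[ \frac{\det(\Lambda - U)}{\det(\Lambda + S)} = \det\left(I - 2d(\Lambda + S)^{-1} S d^*\right) = \det \sum_\zeta \left(1 - \frac{2\zeta}{\Lambda + \zeta}\right) F_\zeta. \]
The last expression in the statement follows from (\ref{eq:h}) and Lemma~\ref{lem:F}~(i).
\end{proof}

For shifts that need not be perfect, a lifting theorem may still hold with a larger discriminant.
The following case covers all quadrangulations of orientable surfaces.

\begin{cor} \label{cor:four}
Suppose that every orbit has length $4$.
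Put $Q = (F_i + F_{-i})^{1/2}$ and $\hat{T} = \begin{bmatrix} T & Q \\ Q & O \end{bmatrix}$.
Then
\[ \det(\Lambda - U) = (\Lambda^4 - 1)^{\frac12|E| - |V|} \prod_{\lambda \in \sigma(\hat{T})} (\Lambda^2 - 2\lambda\Lambda + 1). \]
\end{cor}

\begin{proof}
We have $2Q^2 = I - T_2$ and $\det(x - \hat{T}) = \det(x^2 - xT - Q^2)$.
Substituting $x = \frac12(\Lambda + \Lambda^{-1})$ and multiplying by $(2\Lambda)^{2n}$, we see that the product in the statement equals
$\det(\Lambda^4 + 1 - 2(\Lambda^3 + \Lambda)T + 2\Lambda^2 T_2)$.
Now apply Proposition~\ref{prop:det} with $T_1 = T_3 = T$.
\end{proof}

\section{Decomposition of eigenspaces}

Extending the definition in \cite{KSY}, we put
\[ \MC{L} = \sum_{j=0}^{k-1} \image S^j d^* = \bigoplus_{\zeta \in \mu_k} \image P_\zeta d^*. \]
We call $\MC{L}$ the inherited eigenspace and $\MC{L}^\perp = \bigcap_j \ker dS^j$ the birth eigenspace.

\begin{lem} \label{lem:dec}
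Both $\MC{L}$ and $\MC{L}^\perp$ are invariant under $U$, so $\sigma(U) = \sigma(U|_{\MC{L}}) \cup \sigma(U|_{\MC{L}^\perp})$.
For every $\Lambda \in \C$,
\[ \ker(U - \Lambda) \cap \MC{L}^\perp = \ker d \cap \ker(S + \Lambda). \]
\end{lem}

\begin{proof}
We have $S\MC{L} = \MC{L}$ and $d^*d\MC{L} \subset \image d^* \subset \MC{L}$.
Hence $U\MC{L} \subset \MC{L}$.
Since $U$ is unitary and the dimension is finite, $\MC{L}^\perp$ is invariant as well.
On $\ker d \supset \MC{L}^\perp$ we have $U = -S$.
It remains to note that an eigenvector of $S$ lying in $\ker d$ lies in every $\ker dS^j$.
\end{proof}

We write $\MC{B}_\Lambda = \ker d \cap \ker(S + \Lambda)$.
This space is zero unless $-\Lambda \in \mu_k$.

\section{The inherited eigenspace}

\subsection{Arbitrary shifts}

Proposition~\ref{prop:det} does not separate inherited from birth eigenvalues at the points $-\zeta$, where $h_\zeta$ has a pole.
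The next theorem applies at all points.
Let $|\Lambda| = 1$.
If $-\Lambda \notin \mu_k$, we set $P_{-\Lambda} = O$ and $F_{-\Lambda} = O$.
Define
\[ Y(\Lambda) = \sum_{\zeta \ne -\Lambda} h_\zeta(\Lambda) F_\zeta, \qquad
\MC{N}_\Lambda = \{ f \in \ker F_{-\Lambda} \mid Y(\Lambda) f \in \image F_{-\Lambda} \}. \]
Thus $\MC{N}_\Lambda = \ker Y(\Lambda)$ when $-\Lambda \notin \mu_k$.

\begin{thm} \label{thm:general}
For every shift and every $\Lambda$ on the unit circle, $d$ restricts to an isomorphism from $\ker(U - \Lambda) \cap \MC{L}$ onto $\MC{N}_\Lambda$.
Its inverse sends $f$ to
\begin{equation} \label{eq:lift}
\Psi = \sum_{\zeta \ne -\Lambda} \frac{2\zeta}{\Lambda + \zeta} P_\zeta d^* f + P_{-\Lambda} d^* u,
\end{equation}
where $u$ is any solution of $F_{-\Lambda} u = Y(\Lambda) f$.
\end{thm}

\begin{proof}
The equation $U\Psi = \Lambda\Psi$ is equivalent to
\begin{equation} \label{eq:eig}
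(\Lambda + S)\Psi = 2Sd^*d\Psi.
\end{equation}
We also note that, if $f \in \ker F_{-\Lambda}$ and $\Psi$ is given by (\ref{eq:lift}) with an arbitrary $u$, then
\begin{equation} \label{eq:dPsi}
d\Psi = \sum_{\zeta \ne -\Lambda} (1 - h_\zeta(\Lambda)) F_\zeta f + F_{-\Lambda} u = f - Y(\Lambda) f + F_{-\Lambda} u.
\end{equation}

Let $\Psi \in \ker(U - \Lambda) \cap \MC{L}$ and $f = d\Psi$.
Applying $P_\zeta$ to (\ref{eq:eig}) gives $(\Lambda + \zeta) P_\zeta \Psi = 2\zeta P_\zeta d^* f$ for all $\zeta$.
For $\zeta = -\Lambda$, this says that $f \in \ker F_{-\Lambda}$.
For the other $\zeta$, it determines $P_\zeta \Psi$.
Since $\Psi \in \MC{L}$, we have $P_{-\Lambda}\Psi = P_{-\Lambda} d^* u$ for some $u$.
So $\Psi$ has the form (\ref{eq:lift}), and (\ref{eq:dPsi}) gives $F_{-\Lambda} u = Y(\Lambda) f$.
Hence $f \in \MC{N}_\Lambda$.
If $f = 0$, then $u \in \ker F_{-\Lambda} = \ker P_{-\Lambda} d^*$, so $\Psi = 0$.
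This proves injectivity.

Conversely, let $f \in \MC{N}_\Lambda$ and define $\Psi \in \MC{L}$ by (\ref{eq:lift}).
Then $d\Psi = f$ by (\ref{eq:dPsi}).
Since $P_{-\Lambda} d^* f = 0$, we have $(\Lambda + S)\Psi = \sum_\zeta 2\zeta P_\zeta d^* f = 2Sd^*f$, which is (\ref{eq:eig}).
\end{proof}

\subsection{Commuting discriminants and perfect shifts}

For a probability vector $w = (w_\zeta)_{\zeta \in \mu_k}$, let $Z_w$ be the set of zeros of the rational function $\sum_{w_\zeta > 0} w_\zeta h_\zeta$.

\begin{lem} \label{lem:zeros}
If $w$ has $s$ positive entries, then $Z_w$ consists of $s$ points of the unit circle, one on each of the open arcs into which the points $-\zeta$ with $w_\zeta > 0$ divide it.
\end{lem}

\begin{proof}
At $\Lambda = e^{i\theta}$ the function equals $i \sum w_\zeta \tan\frac{\theta - \arg\zeta}{2}$.
On each of the $s$ arcs, this sum increases strictly from $-\infty$ to $+\infty$.
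The numerator of the function has degree $s$, so there are no other zeros.
\end{proof}

Suppose that the matrices $T_j$ commute.
Then so do the $F_\zeta$, and $\C^V$ is the orthogonal sum of their joint eigenspaces
\[ \MC{K}_w = \{ f \mid F_\zeta f = w_\zeta f \text{ for all } \zeta \}. \]
By Lemma~\ref{lem:F}, each $w$ that occurs is a probability vector.

\begin{thm} \label{thm:comm}
If the $T_j$ commute, then $\sigma(U|_{\MC{L}})$ consists of $\dim \MC{K}_w$ copies of $Z_w$ for each $w$.
More precisely,
\[ \ker(U - \Lambda) \cap \MC{L} = \bigoplus_{w \,:\, \Lambda \in Z_w} \Bigg\{ \sum_{w_\zeta > 0} \frac{2\zeta}{\Lambda + \zeta} P_\zeta d^* f \ \Bigg| \ f \in \MC{K}_w \Bigg\}, \]
and the summand for $w$ has dimension $\dim \MC{K}_w$.
\end{thm}

\begin{proof}
Both $F_{-\Lambda}$ and $Y(\Lambda)$ act as scalars on each $\MC{K}_w$.
Hence $\MC{N}_\Lambda$ is the sum of those $\MC{K}_w$ on which both scalars vanish.
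The first scalar vanishes exactly when $\Lambda$ is not a pole of $\sum_{w_\zeta > 0} w_\zeta h_\zeta$, and the second is then the value of this function at $\Lambda$.
So $\MC{N}_\Lambda = \bigoplus_{\Lambda \in Z_w} \MC{K}_w$.
Apply Theorem~\ref{thm:general} with $u = 0$, noting that $P_\zeta d^* f = 0$ for $f \in \MC{K}_w$ when $w_\zeta = 0$.
\end{proof}

\begin{cor} \label{cor:inh}
If $\tau$ is perfect, then $\sigma(U|_{\MC{L}}) = \bigcup_{\lambda \in \sigma(T)} Z(\lambda)$, and $Z(\lambda)$ is as described in Theorem~\ref{thm:main}.
For $-\frac{1}{k-1} < \lambda < 1$ and $\Lambda \in Z(\lambda)$, the eigenvectors inherited from $\lambda$ are
\[ \sum_{j=1}^{k} (-\Lambda)^{k-j} S^j d^* f, \qquad 0 \ne f \in \ker(T - \lambda). \]
\end{cor}

\begin{proof}
By Lemma~\ref{lem:F}~(iii), the joint eigenspaces are the spaces $\ker(T - \lambda)$, with $w_1 = \frac{1 + (k-1)\lambda}{k}$ and $w_\zeta = \frac{1-\lambda}{k}$ for $\zeta \ne 1$.
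By (\ref{eq:m}), $Z_w = Z(\lambda)$.
The number of positive entries of $w$ is $k$, $k-1$ or $1$ in the three cases of Theorem~\ref{thm:main}, and $m_1 = h_1$.
So Lemma~\ref{lem:zeros} and Theorem~\ref{thm:comm} give the first sentence.
If all entries of $w$ are positive, the eigenvector is $2S(\Lambda + S)^{-1} d^* f$.
Since $S^k = I$, the matrix $S(\Lambda + S)^{-1}$ is a nonzero multiple of $\sum_{j=1}^k (-\Lambda)^{k-j} S^j$.
\end{proof}

\section{The birth eigenspace}

\subsection{Multiplicities}

Let $\zeta \in \mu_k$ and $\pi_\zeta = \{ C \in \pi \mid \zeta^{|C|} = 1 \}$.
For each $C \in \pi_\zeta$, choose an arc $a_C \in C$ and put $\chi_C = \sum_{j=0}^{|C|-1} \zeta^{-j} e_{\tau^j(a_C)}$.
These vectors form a basis of $\ker(S - \zeta)$.
Define $R_\zeta \in \C^{V \times \pi_\zeta}$ by
\[ R_\zeta e_C = D^{\frac12} d \chi_C = \sum_{j=0}^{|C|-1} \zeta^{-j} e_{t(\tau^j(a_C))}. \]
For $k = 3$, the matrix $R_1$ is the vertex--triangle incidence matrix used in \cite{KSY}.

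\begin{lem} \label{lem:birth}
For every shift, $\phi \mapsto \sum_C \phi_C \chi_C$ is an isomorphism from $\ker R_\zeta$ onto $\MC{B}_{-\zeta}$.
We have $\rank R_\zeta = \rank F_\zeta$ and $\dim \MC{B}_{-\zeta} = |\pi_\zeta| - \rank F_\zeta$.
\end{lem}

\begin{proof}
The first claim is immediate from the definitions.
Since the $\chi_C$ span $\image P_\zeta$, we have $\rank R_\zeta = \rank dP_\zeta = \rank F_\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Every orbit has length $k$, so $|\pi_\zeta| = \frac2k|E|$ for all $\zeta$.
The bound on $\sigma(T)$ is Lemma~\ref{lem:F}~(iii), and (\ref{eq:charpoly}) is Proposition~\ref{prop:det} with $T_1 = \dots = T_{k-1} = T$.
By Lemma~\ref{lem:F}~(iii), $\rank F_1 = |V| - \dim\ker(T + \frac{1}{k-1})$, and $\rank F_\zeta = |V| - 1$ for $\zeta \ne 1$.
Hence $\dim \MC{B}_{-\zeta} = M_{-\zeta}$ by Lemma~\ref{lem:birth}.
Lemma~\ref{lem:dec} and Corollary~\ref{cor:inh} complete the proof.
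\end{proof}

\subsection{Shifts of order three}

We turn to the two questions of \cite{KSY}.
Let $k = 3$ and $b = \dim\ker(T + \frac12)$.
The {\it dual graph} has vertex set $\pi$, and two triangles are adjacent if they contain mutually inverse arcs.
It is connected when $\pi$ is the set of faces of a triangulated closed orientable surface.

\begin{lem} \label{lem:order}
If the dual graph is connected, then the vertices can be ordered as $v_1, \dots, v_n$ so that, for each $i \ge 3$, the vertex $v_i$ lies on a triangle $C_i \in \pi$ whose other two vertices precede it.
\end{lem}

\begin{proof}
Begin with the vertices of any triangle.
Suppose that a set $X \ne V$ has been ordered.
Some triangles have all their vertices in $X$ and some do not, so there is an adjacent pair with one of each kind.
The second triangle of the pair has exactly two vertices in $X$, and we append its third vertex.
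\end{proof}

For surface triangulations in which all degrees are even, Dynnikov and Novikov \cite{DN} determined the functions that sum to zero on each triangle, using a holonomy group in $S_3$.
The next proof propagates values across triangles in the same way, and needs no assumption on the degrees.

\begin{thm} \label{thm:b}
Suppose that the dual graph is connected. Then $b \le 2$, and:
\begin{enumerate}[\rm (i)]
\item $b \ge 1$ if and only if $G$ has an independent set $X$ with $\sum_{x \in X} \deg x = \frac23|E|$;
\item $b = 2$ if and only if $G$ is $3$-colorable.
\end{enumerate}
\end{thm}

\begin{proof}
We have $b = \dim\ker F_1 = \dim\ker R_1^*$, and $\ker R_1^*$ is the space of functions $f$ on $V$ whose values sum to zero on each triangle of $\pi$.
By Lemma~\ref{lem:order}, such an $f$ is determined by $f(v_1)$ and $f(v_2)$, so $b \le 2$.
Adjacent triangles share two vertices, so $f$ takes the same multiset of three values on all triangles.

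(i) Each vertex $x$ lies on $\deg x$ triangles, each edge lies on a triangle, and $|\pi| = \frac23|E|$.
So the condition on $X$ says that $X$ meets every triangle exactly once.
Given such an $X$, the function equal to $2$ on $X$ and to $-1$ elsewhere lies in $\ker R_1^*$.
Conversely, let $0 \ne f \in \ker R_1^*$.
Its three values are not all equal, so one of them occurs exactly once on each triangle.
Take $X$ to be the corresponding level set.

(ii) If $b = 2$, there is an $f$ with $f(v_1) = 1$ and $f(v_2) = -1$.
It takes the values $1, -1, 0$ on every triangle, so it is a proper coloring.
Conversely, given a proper $3$-coloring, any three numbers with sum zero can be assigned to the three colors.
\end{proof}

Next we construct the birth eigenvectors.
Assume that the dual graph is connected, fix $\zeta \in \mu_3$, and write $R = R_\zeta$ and $\pi' = \pi \setminus \{C_3, \dots, C_n\}$.
The vector $Re_{C_i}$ has a root of unity at $v_i$ and vanishes at all later vertices.
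Hence, for $y \in \C^V$, clearing the entries at $v_n, v_{n-1}, \dots, v_3$ in turn produces a unique $\gamma(y) \in \C^\pi$, supported on $\{C_3, \dots, C_n\}$, such that $y - R\gamma(y)$ is supported on $\{v_1, v_2\}$.
For $C \in \pi'$, define the {\it fundamental chain} $\eta_C$ and its {\it defect} $\rho_C$ by
\[ \eta_C = e_C - \gamma(Re_C), \qquad \rho_C = R\eta_C \in \C e_{v_1} \oplus \C e_{v_2}. \]
The chains $\eta_C$ play the role that fundamental cycles play for the flip-flop shift.

\begin{thm} \label{thm:basis}
The defects span a space of dimension $\ell$, where $\ell = 1$ if $\zeta \ne 1$ and $\ell = 2 - b$ if $\zeta = 1$.
Choose $B_1, \dots, B_\ell \in \pi'$ with linearly independent defects, and write $\rho_C = \sum_j \alpha_{C,j} \rho_{B_j}$.
Then the vectors
\[ \eta_C - \sum_{j=1}^{\ell} \alpha_{C,j} \eta_{B_j}, \qquad C \in \pi' \setminus \{B_1, \dots, B_\ell\}, \]
form a basis of $\ker R_\zeta$, and hence give a basis of $\MC{B}_{-\zeta}$.
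\end{thm}

\begin{proof}
The vectors $e_{C_i}$ and $\eta_C$ form a basis of $\C^\pi$, and the vectors $Re_{C_i}$, $e_{v_1}$, $e_{v_2}$ form a basis of $\C^V$.
Therefore $\rank R = n - 2 + \ell$, and $\ker R$ consists of the combinations $\sum \beta_C \eta_C$ with $\sum \beta_C \rho_C = 0$.
Since $\rank R$ equals $n - 1$ for $\zeta \ne 1$ and $n - b$ for $\zeta = 1$, both claims follow.
\end{proof}

For $\zeta \ne 1$, the construction extends to every shift of order $3$.
Let $\pi^1, \dots, \pi^s$ be the components of the dual graph, and let $V^i$ be the set of vertices on the triangles of $\pi^i$.
Each $\pi^i$ is a shift on a connected graph with vertex set $V^i$, to which Theorem~\ref{thm:basis} applies.
Its matrix $R^i$ has rank $|V^i| - 1$ and column sums zero.
So $\image R^i$ is the space of vectors $y$ on $V^i$ with sum zero, and a preimage of $y$ is $\gamma(y)$ plus a suitable multiple of $\eta_{B_1}$.
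Let $\Gamma$ be the bipartite graph that joins $i$ to $x$ when $x \in V^i$.
The tuples $(y^i)$ with $y^i \in \image R^i$ and $\sum_i y^i = 0$ are exactly the circulations on $\Gamma$.
Thus $\phi \mapsto (R^i \phi|_{\pi^i})_i$ maps $\ker R_\zeta$ onto the cycle space of $\Gamma$, with kernel $\bigoplus_i \ker R^i$.
The bases of the spaces $\ker R^i$, together with one preimage of each fundamental cycle of $\Gamma$, therefore form a basis of $\ker R_\zeta$.

\section{The converse}

We now prove Theorem~\ref{thm:converse}.
The idea is to read the determinants of the matrices $F_\zeta$ off the characteristic polynomial, and to show that they give equality in Minkowski's determinant inequality.
We use that inequality in the form of the arithmetic--geometric mean inequality for eigenvalues.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
Put $g_k = m_0 - m_1 = \frac1k \sum_\zeta h_\zeta - h_1$.
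Then $\varphi_k = m_0/g_k$ is a quotient of two functions that are purely imaginary on the unit circle, and it has a pole at $\infty$.
So $\varphi_k$ is a mapping function.
Since $m_\lambda = g_k(\varphi_k - \lambda)$ and $m_1 = h_1$, formula (\ref{eq:charpoly}) shows that (i) implies (ii).

Assume (ii).
By (\ref{eq:norm}), the function $g = h_1/(\varphi - 1)$ vanishes at $\infty$ and is purely imaginary on the unit circle away from its poles.
Moreover, $g \cdot (\varphi - \lambda) = h_1 + (1 - \lambda) g$.
By Lemma~\ref{lem:F}~(ii), the space $W = f_0^\perp$, of dimension $n - 1 \ge 1$, is invariant under all $F_\zeta$.
Put $F'_\zeta = F_\zeta|_W$ and $\Delta = (I - T)|_W$, so that $\Delta$ is positive definite.
We compare (\ref{eq:rule}) with Proposition~\ref{prop:det} and cancel the factor $h_1$ belonging to $f_0$.
This gives
\begin{equation} \label{eq:key}
\det \sum_{\zeta \in \mu_k} h_\zeta(\Lambda) F'_\zeta = \det\left( h_1(\Lambda) I + g(\Lambda) \Delta \right).
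\end{equation}

{\it Step 1. There are real numbers $c_\zeta$ with $g = \sum_\zeta c_\zeta h_\zeta$ and $\sum_\zeta c_\zeta = 0$.}
Suppose that $g$ has a pole of order $s$ at $\Lambda_0$, where $\Lambda_0 \ne -1$ or $s \ge 2$.
Then $h_1 + \nu g$ has a pole of order $s$ at $\Lambda_0$ for every eigenvalue $\nu$ of $\Delta$.
So the right side of (\ref{eq:key}) has a pole of order $s(n-1)$.
The left side has poles only at the points $-\zeta$, and their orders are at most $n - 1$.
Hence all poles of $g$ are simple and lie among the points $-\zeta$.
As $g(\infty) = 0$, the partial fraction expansion has the form $g = \sum_\zeta c_\zeta (h_\zeta - 1)$.
Letting $\Lambda \to -\zeta$ along the unit circle, we see that $c_\zeta = \lim g/h_\zeta$ is real.
The real constant $\sum_\zeta c_\zeta = \sum_\zeta c_\zeta h_\zeta - g$ is also purely imaginary, so it is zero.

{\it Step 2. We have $\sum_{\zeta \ne 1} (1 - \re\zeta) c_\zeta = 1$.}
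As $\Lambda \to \infty$, we have $h_\zeta = 1 - 2\zeta\Lambda^{-1} + O(\Lambda^{-2})$.
By Lemma~\ref{lem:F}~(i) and Step~1, the two matrices in (\ref{eq:key}) are
\[ I - \frac{2}{\Lambda}(I - \Delta) + O(\Lambda^{-2}) \quad \text{and} \quad I - \frac{2}{\Lambda}\Big(I + \sum_\zeta \zeta c_\zeta \, \Delta\Big) + O(\Lambda^{-2}). \]
Their determinants agree, so the coefficients of $\Lambda^{-1}$ have the same trace.
Since $\tr\Delta > 0$, we get $\sum_\zeta \zeta c_\zeta = -1$.
Subtract the real part of this equation from $\sum_\zeta c_\zeta = 0$.

{\it Step 3. We have $F_\zeta = c_\zeta (I - T)$ for all $\zeta \ne 1$.}
Let $\zeta \ne 1$.
Dividing (\ref{eq:key}) by $h_\zeta^{n-1}$ and letting $\Lambda \to -\zeta$, we obtain $\det F'_\zeta = c_\zeta^{n-1} \det\Delta$.
The matrix $X_\zeta = \Delta^{-\frac12} F'_\zeta \Delta^{-\frac12}$ is positive semidefinite with determinant $c_\zeta^{n-1}$, so
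\begin{equation} \label{eq:amgm}
c_\zeta \le |c_\zeta| = (\det X_\zeta)^{\frac{1}{n-1}} \le \frac{\tr X_\zeta}{n-1}.
\end{equation}
Multiply by $1 - \re\zeta > 0$ and sum over $\zeta \ne 1$.
The sum on the far left is $1$ by Step~2.
The sum on the far right is also $1$, because $\sum_{\zeta \ne 1} (1 - \re\zeta) X_\zeta = I$ by Lemma~\ref{lem:F}~(i).
So equality holds throughout (\ref{eq:amgm}) for every $\zeta \ne 1$.
Hence all eigenvalues of $X_\zeta$ equal $c_\zeta$, that is, $F'_\zeta = c_\zeta \Delta$.
Both $F_\zeta$ and $I - T$ annihilate $f_0$, and the claim follows.

{\it Step 4. The shift is perfect.}
Let $1 \le j \le k-1$.
By Lemma~\ref{lem:F}~(i) and Step~3,
\[ T_j = I - \sum_{\zeta \ne 1} (1 - \zeta^j) F_\zeta = I - \beta(I - T) \]
for some $\beta \in \C$.
Thus $N_j = (1 - \beta) D + \beta A$.
The entries of $N_j$ are nonnegative integers.
An entry at an edge shows that $\beta$ is a nonnegative integer, and a diagonal entry shows that $\beta \le 1$.
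Suppose that $\beta = 0$.
Then $N_j$ is diagonal, so $t(\tau^j(a)) = t(a)$ for all $a$.
It follows that
\[ o(\tau^j(a)) = t(\tau^{j}(\tau^{-1}(a))) = t(\tau^{-1}(a)) = o(a). \]
As $G$ is simple, $\tau^j = \id$, which contradicts $j < k$.
Therefore $\beta = 1$ and $N_j = A$.

Finally, Lemma~\ref{lem:F}~(iii) and Step~3 give $c_\zeta = \frac1k$ for $\zeta \ne 1$, and then $c_1 = \frac1k - 1$.
So $g = g_k$, and $\varphi = \varphi_k$ by (\ref{eq:norm}).
\end{proof}

In particular, the spectrum of the walk detects perfection.

\begin{cor}
Suppose that every orbit of $\tau$ has length $k$.
Then $\tau$ is perfect if and only if {\rm (\ref{eq:charpoly})} holds.
\end{cor}

\begin{proof}
Here $\det(\Lambda + S) = (\Lambda^k - (-1)^k)^{2|E|/k}$, so (\ref{eq:charpoly}) is (\ref{eq:rule}) with $\varphi_k$ and $g_k$.
\end{proof}

We add two remarks on the scope of Theorem~\ref{thm:converse}.
First, (\ref{eq:norm}) cannot be dropped.
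Let $G$ be the cycle on four vertices, and let the orbits be its two orientations.
This shift is not perfect.
We have $Ue_a = e_{\bar{a}}$, so $\det(\Lambda - U) = (\Lambda^2 - 1)^4$, while $\det(\Lambda + S) = (\Lambda^4 - 1)^2$ and $\sigma(T) = \{1, 0, 0, -1\}$.
Hence (\ref{eq:rule}) holds with $\varphi = \varphi_2$ and $g = 1/\varphi_2$.
This identity is not a lifting, since the solutions $\pm i$ of $\varphi_2 = 0$ are cancelled by $g$ and are not eigenvalues of $U$.

Second, the theorem concerns factorizations of the form (\ref{eq:rule}), in which the remaining eigenvalues come from $-S$.
It does not exclude relations of other kinds between $\sigma(U)$ and $\sigma(T)$.
For instance, the walk with the moving shift on the square lattice is, up to sign, a flip-flop walk with another coin, to which the conventional theorem applies \cite[Section~3.1]{KSSS}.

\section{Hamming graphs and other examples}

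Let $\F_q$ be a finite field, and let $\Omega \subset \F_q^r \setminus \{0\}$ be a spanning set closed under multiplication by nonzero scalars.
Let $G$ be the Cayley graph on $\F_q^r$ in which $x$ and $y$ are adjacent when $y - x \in \Omega$.
For $\xi \in \F_q \setminus \{0\}$, define a shift by
\[ \tau_\xi(x, y) = (y, \, y + \xi(y - x)). \]
For $r = 1$, this is the known finite field construction of perfect Mendelsohn designs; see \cite{Men, HZ}.
For $\xi = 1$, it is the usual moving shift, which keeps the direction of motion.

\begin{prop} \label{prop:ex}
The shift $\tau_\xi$ is perfect.
Its order $k$ is the multiplicative order of $\xi$ if $\xi \ne 1$, and the characteristic of $\F_q$ if $\xi = 1$.
In particular, perfect shifts of every order $k \ge 2$ exist.
\end{prop}

\begin{proof}
Represent the arc $(y - s, y)$ by the pair $[y, s]$.
Then $\tau_\xi^j [y, s] = [y + \kappa_j s, \xi^j s]$, where $\kappa_j = \xi + \dots + \xi^j$.
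With $k$ as in the statement, $\xi^k = 1$, $\kappa_k = 0$, and $\kappa_j \ne 0$ for $1 \le j \le k-1$.
So $\tau_\xi$ has order $k$.
For $1 \le j \le k-1$, the equation $y + \kappa_j s = x$ has exactly one solution $s \in \Omega$ if $x$ and $y$ are adjacent, and none otherwise.
Hence $N_j = A$.
For the last claim, any prime not dividing $k$ has a power $q \equiv 1 \pmod{k}$, and then $\F_q$ has an element of order $k$.
\end{proof}

Perfect shifts can also be glued.
If $E$ is partitioned into subgraphs, each carrying a perfect shift of order $k$, then the union of these shifts is perfect, because both $N_j$ and $A$ are sums over the subgraphs.
So, if $q$ is a prime power with $k \mid q - 1$, Theorem~\ref{thm:main} applies to every connected graph whose edges can be partitioned into copies of $K_q$.
This includes the line graph of every connected $q$-regular graph, so no symmetry is needed.

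Now let $\Omega$ be the set of vectors with exactly one nonzero coordinate.
Then $G$ is the Hamming graph $H(r,q)$.
It has $r(q-1)q^r$ arcs, and the eigenvalues of $T$ are
\[ \lambda_i = 1 - \frac{qi}{r(q-1)} \qquad (i = 0, \dots, r), \]
with multiplicities $\binom{r}{i}(q-1)^i$ (see \cite{BH}).
Theorem~\ref{thm:main} gives, for every $\xi$,
\[ \det(\Lambda - U) = \left(\Lambda^k - (-1)^k\right)^{q^r\left(\frac{r(q-1)}{k} - 1\right)} \prod_{i=0}^{r} p_{\lambda_i}(\Lambda)^{\binom{r}{i}(q-1)^i}. \]
If $q$ is a prime and $\xi = 1$, then $k = q$ and $\lambda_r = -\frac{1}{k-1}$.
So the lower bound on $\sigma(T)$ is attained, with multiplicity $(q-1)^r$.

As a small case, take $K_5 = H(1,5)$ and $\xi = 2$, so that $k = 4$ and $\sigma(T) = \{1\} \cup \{-\frac14\}^4$.
The inherited eigenvalues are $1$, with multiplicity one, and the four numbers $e^{\pm i\theta}$ with $\cos\theta = \frac{-1 \pm \sqrt{41}}{8}$, each with multiplicity four.
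The birth eigenvalues are $1$, $i$ and $-i$, each with multiplicity one.
These are all $20$ eigenvalues of $U$.

\section{Summary and future works}

We have described the eigenspaces of the Grover walk for an arbitrary shift on a finite graph.
For a perfect shift of order $k$, the inherited eigenvalues are lifted from $\sigma(T)$ by the function $\varphi_k$, and the birth eigenvalues are the numbers $-\zeta$ with $\zeta^k = 1$, with explicit multiplicities.
Conversely, the perfect shifts are the only shifts, and the $\varphi_k$ the only mapping functions, for which (\ref{eq:rule}) and (\ref{eq:norm}) hold.

Several questions remain.
For $k = 3$ with a disconnected dual graph, we have constructed bases of $\MC{B}_{-\omega}$ and $\MC{B}_{-\omega^2}$, but we have no combinatorial description of $\MC{B}_{-1}$ or of $b$.
In that case $b$ is unbounded: $s$ triangles sharing a single vertex give $b = s + 1$.
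For $k \ge 4$, Lemma~\ref{lem:birth} identifies the birth eigenspaces with kernels of twisted incidence matrices, but combinatorial bases have yet to be found.
It would also be of interest to extend Theorem~\ref{thm:main} to infinite graphs, as \cite{SS, Tanaka} do for $k = 2$.

\end{document}
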